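\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp bounds for submatrices with non-uniform random supports and the spectral edges of random subframes}
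\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bennett inequality for the operator norm of a principal submatrix selected by Poisson or rejective sampling. It sharpens the tail bound of Ruetz and Schnass: the threshold and the exponent are optimal, and the size of the support replaces the ambient dimension. A second bound, in terms of submatrices of logarithmic size, removes the logarithmic loss in the admissible sparsity level. Up to explicit constants, the tail bounds extend to all spread distributions, a class containing the strongly Rayleigh ones. As an application we find the limits of the extreme singular values of random subsets of incoherent tight frames.
\end{abstract}

\noindent\textbf{Keywords:} random submatrices, non-uniform sampling, Bennett inequality, spread distributions, tight frames

\section{Introduction}

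\noindent\textbf{Motivation:}
Let $\Phi=(\phi_1,\dots,\phi_K)$ be a dictionary of unit norm atoms in dimension $d$. The coefficients of a sparse signal $\Phi_Ix_I$ can be computed stably only if the subdictionary $\Phi_I$ is well conditioned. One therefore wants the principal submatrix $H_{I,I}$ of the hollow Gram matrix $H=\Phi^*\Phi-\I$ to be small for a typical support $I$ of size $S$. Some atoms are used more often than others, so each index is given its own weight $p_i$, with $\sum_ip_i=S$. Writing $W=\diag(\sqrt{p_i})$, the norm of $H_{I,I}$ is usually estimated through
\begin{equation}\label{eq:param}
\rho=\|WHW\|,\qquad \sigma=\max\{\|WH\|_{2,1},\|HW\|_{\infty,2}\},\qquad \mu=\max_{i,j}|H_{ij}|,
\end{equation}
where $\|\cdot\|_{2,1}$ and $\|\cdot\|_{\infty,2}$ are the largest Euclidean norms of a column and of a row. For uniform supports in a tight frame with $K\ge 2d$, the known tail bounds in these parameters require $S\lesssim d/\log K$. Experiments with incoherent tight frames \cite{HZG} suggest that $S$ can be any fixed fraction of $d$, and they predict exact limits for the extreme singular values. We prove bounds that are precise enough to reach these limits.

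\smallskip
\noindent\textbf{Prior work:}
Tropp \cite{Tr-cond} and Chr\'etien and Darses \cite{CD} treated uniform supports. Ruetz and Schnass \cite{RS} proved that for rejective sampling, every $H$ with zero diagonal and all $r\ge 2e^2\rho$,
\begin{equation}\label{eq:RS}
\P_S(\|H_{I,I}\|\ge r)\le 216K\exp\Big(-\min\Big\{\frac{r^2}{4e^2\sigma^2},\frac{r}{2\mu}\Big\}\Big).
\end{equation}
Adamczak and Kavvadias \cite{AK} extended \eqref{eq:RS} to strongly Rayleigh distributions, with $p_i=\P(i\in I)$ and unspecified absolute constants. Schnass \cite{Sch} obtained a bound of the same form for a different model, in which coherent pairs are rejected and do not contribute to $\mu$. These proofs combine decoupling with matrix concentration for sums.

For sums of independent matrices it is known how to avoid the ambient dimension \cite{RV,HKZ}. Sharp spectral edges are available when the summands are small \cite{BvH}, but here the summands $\phi_i\phi_i^*$ are as large as the edge itself. The random paving theorem of Bourgain and Tzafriri \cite{BT,Tr-pav} passes from small submatrices to large ones by extrapolation. It allows $S$ proportional to $d$, with a small proportion that deteriorates with the redundancy $K/d$.

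For random subsets of incoherent tight frames, convergence of the empirical spectral distribution to the MANOVA law was shown in \cite{Fa,MMP,Ku}. Convergence of the extreme eigenvalues is posed in Open Problems~2 and~5 of Kunisky \cite{Ku}, and we know of no earlier solution.

\smallskip
\noindent\textbf{Contribution:}
Theorem~\ref{thm:main}(a) replaces the threshold $2e^2\rho$ in \eqref{eq:RS} by $\rho$, the factor $216K$ by $4S$, and the exponent by that of the scalar Bennett inequality. The threshold, the exponent and the linear dependence on $S$ are optimal. Theorem~\ref{thm:main}(b) removes the factor $\sqrt{\log K}$ in front of $\sigma$ for incoherent dictionaries, whatever their redundancy. Theorem~\ref{thm:edges} refines this to a two-sided bound: if $\mu\log S$ is small, the singular values of $\Phi_I$ lie essentially in $[1-\|\Phi W\|,1+\|\Phi W\|]$. Theorem~\ref{thm:spread} strengthens the submatrix theorem of \cite{AK}, and it needs only the hypothesis $\P(A\subseteq I)\le\prod_{i\in A}p_i$. Finally, Theorem~\ref{thm:frames} answers the two questions from \cite{Ku} for unit norm tight frames with $\mu\log S\to0$, which include equiangular tight frames and random Fourier frames.

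\smallskip
\noindent\textbf{Organisation:}
The sampling models are defined in Section~\ref{sec:not}. Section~\ref{sec:main} contains the tail bounds, and Section~\ref{sec:app} the application to tight frames. The appendices contain the proofs that rely on the Walsh expansion.

\section{Notation and setting}\label{sec:not}

Matrices may be real or complex, $M^*$ is the adjoint and $\|M\|$ the operator norm. For $A\subseteq\K=\{1,\dots,K\}$, the matrix $M_A$ consists of the columns indexed by $A$, and $M_{A,A}$ is the principal submatrix. We fix $p_1,\dots,p_K\in[0,1]$ and put $q_i=1-p_i$, $S=\sum_ip_i$, $W=\diag(\sqrt{p_i})$ and $p^A=\prod_{i\in A}p_i$. We write $x_+=\max\{x,0\}$ and $h(x)=(1+x)\log(1+x)-x$.

Let $H$ be a $K\times K$ matrix with zero diagonal. Besides \eqref{eq:param} we use, for $k\ge1$,
\[
\sigma_k=\max_{|A|\le k}\max\{\|WH_A\|,\|W(H^*)_A\|\},\qquad \mu_k=\max_{|A|\le k}\|H_{A,A}\|.
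\]
Thus $\sigma_1=\sigma$. Estimating by the Frobenius norm, and by row and column sums, gives
\begin{equation}\label{eq:crude}
\sigma_k\le\sqrt k\,\sigma,\qquad \mu_k\le(k-1)\mu .
\end{equation}

\begin{definition}[Poisson and rejective sampling]
Let $\delta_1,\dots,\delta_K$ be independent Bernoulli variables with means $p_i$. The law $\P$ of $I=\{i:\delta_i=1\}$ is called Poisson sampling. If $S$ is an integer, $\P_S=\P(\,\cdot\mid |I|=S)$ is called rejective sampling.
\end{definition}

\begin{definition}[Spread sampling]
A random set $I\subseteq\K$ with law $\P_{\rm sp}$ is $p$-spread if $\P_{\rm sp}(A\subseteq I)\le p^A$ for all $A\subseteq\K$.
\end{definition}

A negatively associated random set is spread with respect to its own inclusion probabilities. In particular this holds for every strongly Rayleigh set \cite{BBL}. To pass from Poisson to rejective sampling we use the following known result.

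\begin{lemma}[Poissonisation lemma of \cite{RS}]\label{lem:RS}
If $S$ is an integer and $\cB$ is a family of subsets of $\K$ that is closed under taking supersets, then $\P_S(I\in\cB)\le2\,\P(I\in\cB)$.
\end{lemma}

\section{Main results}\label{sec:main}

We first bound the norm of a general submatrix and show that the bound is sharp. We then treat both ends of the spectrum of a subdictionary, and finally pass to spread distributions. Theorems~\ref{thm:main} and~\ref{thm:edges} are stated for rejective sampling. Their proofs show that they also hold for Poisson sampling, where $S$ need not be an integer, with half the failure probability.

\subsection{Operator norm of random submatrices}

\begin{theorem}\label{thm:main}
Let $H\in\C^{K\times K}$ have zero diagonal, let $I$ be drawn by rejective sampling, and assume $\sigma>0$.
\begin{itemize}
\item[(a)] For all $t>0$,
\[
\P_S(\|H_{I,I}\|\ge\rho+t)\le4S\exp\Big(-\frac{\sigma^2}{\mu^2}\,h\Big(\frac{\mu t}{\sigma^2}\Big)\Big)\le4S\exp\Big(-\frac{t^2}{2\sigma^2+2\mu t/3}\Big).
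\]
\item[(b)] For all integers $m\ge1$ and all $s>1$,
\[
\P_S\big(\|H_{I,I}\|\ge s(\rho+2\sigma_m+\mu_m)\big)\le2S\,s^{-2m}.
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof (outline)]
By Lemma~\ref{lem:RS} we may work with Poisson sampling. We regard $H_{I,I}$ as a single operator on the Hilbert space of random vectors supported on $I$. Such a vector splits into two parts. The first carries a factor $W$. The second has a Walsh expansion whose coefficient at a set $A$ is supported on $A$, so in low degree it only meets small submatrices of $H$. As a result the operator is block tridiagonal with respect to the degree, and its blocks are bounded by $\rho+\mu_k$ and $\sigma_k$. Summing over walks gives (b). After inserting \eqref{eq:crude}, the block bounds become the recurrence coefficients of a shifted and scaled Poisson distribution, which gives (a). The full proof is in Appendix~\ref{app:main}.
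\end{proof}

Part (a) improves \eqref{eq:RS} on its whole range. Indeed, if $r\ge2e^2\rho$ then $t=r-\rho\ge0.9r$, and the last exponent in (a) is at least $\min\{r^2/(5\sigma^2),2r/(3\mu)\}$. It also shows that, with probability at least $1-\varepsilon$,
\[
\|H_{I,I}\|\le\rho+\sigma\sqrt{2\log(4S/\varepsilon)}+\tfrac23\mu\log(4S/\varepsilon).
\]
In part (b) one takes $m$ of order $\log S$. This gains over (a) when $\sigma_m$ is much smaller than $\sqrt m\,\sigma$, which is easy to test: by Gershgorin's theorem $\sigma_m^2\le\sigma^2+(m-1)\nu$, where $\nu$ is the largest modulus of an off-diagonal entry of $H^*W^2H$ or $HW^2H^*$.

\subsubsection{Special case - hollow Gram matrices}

For Gram matrices, incoherence alone keeps $\sigma_m$ bounded.

\begin{corollary}\label{cor:gram}
Let $\Phi$ have unit norm columns, and put $H=\Phi^*\Phi-\I$ and $\kappa=\|\Phi W\|$. For all $m\ge1$ and $s>1$,
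\[
\P_S\Big(\|\Phi_I^*\Phi_I-\I\|> s\big[\kappa^2+2\kappa+(1+2\kappa)\mu_m\big]\Big)\le2S\,s^{-2m}.
\]
In particular, if $\varepsilon\in(0,1)$, $\kappa\le1/8$ and $\mu\le1/(21\log(2S/\varepsilon))$, then $\|\Phi_I^*\Phi_I-\I\|<1/2$ with probability at least $1-\varepsilon$.
\end{corollary}

\begin{proof}
If $\sigma=0$, then $H_{I,I}=0$ almost surely, so let $\sigma>0$. We have $p_i=\|\Phi We_i\|^2\le\kappa^2$. Hence $WHW=W\Phi^*\Phi W-W^2$ is a difference of two positive semi-definite matrices of norm at most $\kappa^2$, and $\rho\le\kappa^2$. Let $|A|\le m$. The rows of $WH_A$ outside $A$ form a submatrix of $W\Phi^*\Phi_A$, of norm at most $\kappa\sqrt{1+\mu_m}$. The rows in $A$ form a matrix of norm at most $\kappa\mu_m$. So $\sigma_m\le\kappa(1+\mu_m)$, and Theorem~\ref{thm:main}(b) gives the first claim. For the second, take $s=e^{1/4}$ and $m=\lceil2\log(2S/\varepsilon)\rceil$, so that $\mu_m\le2/21$.
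\end{proof}

For uniform supports in a unit norm tight frame we have $\kappa^2=S/d$. The condition on $\kappa$ then reads $S\le d/64$, and neither condition involves $K$.

\subsubsection{Special case - block matrices}

The following example attains the Bennett bound up to a factor of order $((\rho+t)/\mu)^{3/2}$.

\begin{proposition}\label{prop:sharp}
Let $k>\lambda\ge1$ be integers, let $t=k-\lambda$, and let $S\ge(k+1)^2$ be a multiple of $\lambda$. There is a sequence of symmetric matrices with zero diagonal for which, with uniform weights, $\mu=1$, $\rho=\sigma^2\to\lambda$ and
\[
\lim\P_S(\|H_{I,I}\|\ge\lambda+t)\ge\min\Big\{\frac12,\ \frac{S\,e^{-\lambda h(t/\lambda)}}{4e(k+1)^{3/2}}\Big\}.
\]
\end{proposition}

\begin{proof}
Let $H$ be the adjacency matrix of $b=S/\lambda$ disjoint complete graphs on $n$ vertices each. Then $p_i=\lambda/n$ and $\rho=\sigma^2=\lambda(n-1)/n$. We have $\|H_{I,I}\|\ge k$ exactly when some block contains at least $j=k+1$ points of $I$. As $n\to\infty$ the block counts become multinomial, and a given count equals $j$ with probability
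\[
\pi=\frac{\lambda^j}{j!}\Big(1-\frac1b\Big)^{S-j}\prod_{i<j}\Big(1-\frac iS\Big)\ge\frac{\lambda^je^{-\lambda}}{2\,j!}\ge\frac{\lambda\,e^{-\lambda h(t/\lambda)}}{2e(k+1)^{3/2}}.
\]
Here we used $S\ge j^2$, $S-j\le\lambda(b-1)$ and $k!\le e\sqrt k\,(k/e)^k$. Multinomial counts are negatively associated \cite{JP}, so the limit is at least $1-(1-\pi)^b\ge\frac12\min\{1,b\pi\}$.
\end{proof}

Taking $S$ polynomial in $k$ shows that in Theorem~\ref{thm:main}(a) the coefficient of $\rho$ cannot be lowered and the Bennett exponent cannot be multiplied by a constant larger than one. Taking $S$ of order $k^{3/2}e^{\lambda h(t/\lambda)}$ shows that the factor $S$ cannot be replaced by a smaller power of $S$.

\subsection{Extreme singular values of a random subdictionary}

The spectrum of $\Phi_I^*\Phi_I$ is in general not symmetric about $1$, so a norm bound loses information about its lower end. The next result treats the two ends separately.

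\begin{theorem}\label{thm:edges}
Let $\Phi\in\C^{d\times K}$ have unit norm columns, and let $I$ be drawn by rejective sampling with all $p_i\in(0,1)$. Put $\kappa=\|\Phi W\|$, $p=\min_ip_i$ and $q=1-p$. For an integer $m\ge1$, let $\alpha$ and $\beta$ be the minimum and maximum of $\|\Phi x\|^2$ over unit vectors with at most $m+1$ non-zero entries. Define
\[
\lambda_-=\Big(\sqrt{q\alpha}-\sqrt{\kappa^2-p\alpha}\Big)_+^2,\qquad
\lambda_+=\begin{cases}\big(\sqrt{q\beta}+\sqrt{\kappa^2-p\beta}\big)^2&\text{if }p\beta<q\kappa^2,\\ \kappa^2/p&\text{otherwise.}\end{cases}
\]
Then for every $\eta>0$, with probability at least $1-8S(1+2\sqrt\eta)^{-2m}$, all eigenvalues of $\Phi_I^*\Phi_I$ are within distance $\eta(\lambda_+-\lambda_-)$ of $[\lambda_-,\lambda_+]$.
\end{theorem}

The proof is in Appendix~\ref{app:edges}. The square roots are real because $\beta\le\|\Phi\|^2\le\kappa^2/p$. We always have
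\[
1-m\mu\le\alpha\le1\le\beta\le1+m\mu,\qquad \lambda_-\ge(\sqrt\alpha-\kappa)_+^2,\qquad\lambda_+\le(\sqrt\beta+\kappa)^2 .
\]
Suppose that $S\to\infty$, $\mu\log S\to0$ and $\kappa$ stays bounded. Choosing $m$ with $m/\log S\to\infty$ and $m\mu\to0$, we find that $\|\Phi_Ix\|$ lies in $[1-\kappa-o(1),1+\kappa+o(1)]$ for all unit vectors $x$, with probability tending to one.

\subsection{Poissonisation argument for spread distributions}

Lemma~\ref{lem:RS} has an analogue for all spread distributions if we restrict it to operator norms and accept constant losses. The counting argument below is the minimal fragment method of Park and Pham \cite{PP}, with the truncation of weights used by Bednorz, Martynek and Meller \cite{BMM}. We keep track of the event in which the enlarged set lies, which turns their argument into a comparison of tails, and we take the weights from singular vectors.

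\begin{lemma}[Poissonisation]\label{lem:spread}
Let $I$ be $p$-spread, and let $J$ follow the Poisson law $\tilde\P$ with weights $\tilde p_i=17p_i/(1+17p_i)$. Then for every $H\in\C^{K\times K}$ and $r>0$,
\[
\P_{\rm sp}(\|H_{I,I}\|\ge r)\le2\,\tilde\P(\|H_{J,J}\|\ge r/3).
\]
\end{lemma}

\begin{proof}
Let $\cB=\{B:\|H_{B,B}\|\ge r\}$. For $B\in\cB$ put $M=H_{B,B}$ and choose unit vectors $x,y$ with $Mx=\|M\|y$ and $M^*y=\|M\|x$. Define $w^B_i=(|x_i|^2+|y_i|^2)/2$ for $i\in B$ and $w_i^B=0$ otherwise. These weights sum to one. Call $Z\subseteq\K$ \emph{heavy} if $\sum_{i\in Z}w^B_i\ge3/4$ for some $B\in\cB$, and \emph{light} otherwise.

Let $Z$ be heavy with witness $B$, and let $x',y'$ be the parts of $x,y$ outside $Z$. Then $\theta=\|x'\|^2+\|y'\|^2\le1/2$ and
\[
|\ip{y-y'}{M(x-x')}|=\big|\|M\|(1-\theta)+\ip{y'}{Mx'}\big|\ge r(1-3\theta/2).
\]
Since $\|x-x'\|\,\|y-y'\|\le1-\theta/2$, it follows that $\|H_{Z,Z}\|\ge r/3$. It therefore suffices to prove $\P_{\rm sp}(I\in\cB)\le2\pi$, where $\pi=\tilde\P(J\text{ is heavy})$.

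For a light set $J$ and $B\in\cB$ consider the continuous piecewise affine function
\[
D_{B,J}(\tau)=\sum_{i\in J}\min\{w^B_i,\tau\}-\frac34\sum_{i\in\K}\min\{w^B_i,\tau\},\qquad 0\le\tau\le1 .
\]
It vanishes at $0$ and is negative at $1$. Let $\tau(B,J)$ be the largest point at which it is non-negative, and set
\[
C(B,J)=\{i:w_i^B>\tau(B,J)\}\subseteq B,\qquad T(B,J)=C(B,J)\setminus J .
\]
Abbreviate these by $\tau,C,T$. Just to the right of $\tau$ the slope of $D_{B,J}$ is $|C\cap J|-\frac34|C|$, and it must be negative. Hence $|C|<4|T|$, and in particular $T\neq\emptyset$. Moreover $J\cup T$ is heavy, because it contains $C$ and so
\[
\sum_{i\in J\cup T}w^B_i\ge\sum_{i\in J}\min\{w_i^B,\tau\}+\sum_{i\in\K}(w^B_i-\tau)_+\ge\frac34 .
\]
Let $\cM(J)$ consist of the inclusion-minimal members of $\{T(B,J):B\in\cB\}$. Every $B\in\cB$ contains one of them, so for every light $J$
\begin{equation}\label{eq:cover}
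\P_{\rm sp}(I\in\cB)\le\sum_{T\in\cM(J)}p^T .
\end{equation}

Now fix a heavy set $Z$ and an integer $t\ge1$. We count the pairs $(J,T)$ with $J$ light, $T\in\cM(J)$, $|T|=t$ and $J\cup T=Z$. Fix one such pair $(J',T')$, if there is any. Write $T'=T(B',J')$, and let $w',\tau',C'$ be the associated weights, level and set. Since $w'_i>\tau'$ on $T'$, every such pair $(J,T)$ satisfies
\[
\sum_{i\in J}\min\{w_i',\tau'\}\ge\sum_{i\in Z}\min\{w_i',\tau'\}-t\tau'=\sum_{i\in J'}\min\{w_i',\tau'\}.
\]
Thus $\tau(B',J)\ge\tau'$ and $C(B',J)\subseteq C'\subseteq Z$. This gives $T(B',J)\subseteq Z\setminus J=T$, and minimality forces $T=T(B',J)\subseteq C'$. As $T$ determines $J$ and $|C'|<4t$, there are at most $\binom{4t-1}{t}\le\frac34(256/27)^t$ pairs.

For each of these pairs $\tilde\P(J)\,p^T=17^{-t}\,\tilde\P(Z)$. Multiplying \eqref{eq:cover} by $\tilde\P(J)$ and summing over light $J$ yields
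\[
(1-\pi)\,\P_{\rm sp}(I\in\cB)\le\pi\cdot\frac34\sum_{t\ge1}\Big(\frac{256}{459}\Big)^t=\frac{192}{203}\,\pi .
\]
Adding $\pi\,\P_{\rm sp}(I\in\cB)\le\pi$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:spread}
Let $H\in\C^{K\times K}$ have zero diagonal, let $I$ be $p$-spread, and assume $\sigma>0$. For all $t>0$, $s>1$ and integers $m\ge1$,
\begin{align*}
\P_{\rm sp}(\|H_{I,I}\|\ge51\rho+3t)&\le68S\exp\Big(-\frac{t^2}{34\sigma^2+2\mu t/3}\Big),\\
\P_{\rm sp}\big(\|H_{I,I}\|\ge s(51\rho+25\sigma_m+3\mu_m)\big)&\le34S\,s^{-2m}.
\end{align*}
\end{theorem}

\begin{proof}
Since $\tilde p_i\le17p_i$, passing from $p$ to $\tilde p$ multiplies each of $S$, $\rho$ and $\sigma_k^2$ by at most $17$. Combine Lemma~\ref{lem:spread} with the Poisson version of Theorem~\ref{thm:main}, and note that $6\sqrt{17}<25$.
\end{proof}

For strongly Rayleigh sets, the first inequality implies the submatrix theorem of \cite{AK}, with explicit constants and with $\E|I|$ in place of $K$.

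\section{Application to tight frames}\label{sec:app}

A dictionary with unit norm columns is a tight frame if $\Phi\Phi^*=(K/d)\I$. For such frames and uniform supports, Theorem~\ref{thm:edges} is asymptotically exact. We write $s_{\max}(\Phi_I)$ and $s_{\min}(\Phi_I)$ for the largest and the smallest of the $\min\{d,|I|\}$ singular values of $\Phi_I$.

\begin{theorem}[Spectral edges]\label{thm:frames}
Consider a sequence of unit norm tight frames $\Phi\in\C^{d\times K}$ with coherence $\mu$, and integers $S\to\infty$, such that
\[
d/K\to\gamma\in[0,1),\qquad S/d\to y\in(0,\infty),\qquad\gamma y<1,\qquad\mu\log S\to0 .
\]
Let $I$ be a uniformly random set of size $S$, or a Poisson sample with $p_i=S/K$. Put
\[
x_\pm=\Big(\sqrt{1-\gamma y}\pm\sqrt{y(1-\gamma)}\Big)^2 .
\]
Then $s_{\max}^2(\Phi_I)$ converges in probability to $x_+$ if $\gamma(1+y)\le1$, and to $1/\gamma$ otherwise. If $y\le1$ or $\gamma>0$, then $s_{\min}^2(\Phi_I)$ converges in probability to $x_-$.
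\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bulk} in Appendix~\ref{app:bulk}, each non-empty open subinterval of $[x_-,x_+]$ contains an eigenvalue of $\Phi_I^*\Phi_I$ with probability tending to one. It remains to control the eigenvalues outside $[x_-,x_+]$. Apply Theorem~\ref{thm:edges} with $m/\log S\to\infty$ and $m\mu\to0$. Then $\alpha,\beta\to1$, $\kappa^2=S/d\to y$ and $p\to\gamma y$. The failure probability tends to zero for each fixed $\eta$.

If $\gamma(1+y)<1$, then eventually $p\beta<q\kappa^2$, and $\lambda_+\to x_+$. If $\gamma(1+y)=1$, then $x_+=1/\gamma$ and the trivial bound $s_{\max}^2\le K/d$ suffices. If $\gamma(1+y)>1$, then $|I^c|<d$ with probability tending to one. In that case
\begin{equation}\label{eq:compl}
\Phi_I\Phi_I^*=(K/d)\I-\Phi_{I^c}\Phi_{I^c}^*
\end{equation}
shows that $s_{\max}^2=K/d$. This proves the first claim.

If $y<1$ then $\lambda_-\to x_-$, and if $y=1$ then $x_-=0$. In both cases the second claim follows. If $y>1$ and $\gamma>0$, we apply the first claim to $I^c$, whose parameter $y'=1/\gamma-y$ satisfies $\gamma(1+y')<1$. By \eqref{eq:compl},
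\[
s_{\min}^2(\Phi_I)\to\frac1\gamma-\Big(\sqrt{\gamma y}+\sqrt{y'(1-\gamma)}\Big)^2=x_- .\qedhere
\]
\end{proof}

\begin{remark}
Equiangular tight frames, including the Paley frames, have $\mu\le d^{-1/2}$ and so satisfy the coherence assumption. The frame formed by $d$ random rows of a $K\times K$ Fourier or Hadamard matrix has $\mu=O(\sqrt{\log K/d})$ with high probability, by Hoeffding's inequality, so for $\gamma>0$ the theorem applies conditionally on the rows. For instance, if $0<\gamma\le1/2$, the norm of a random $\lfloor\gamma K\rfloor\times\lfloor\gamma K\rfloor$ submatrix of the unitary Fourier matrix tends to $2\sqrt{\gamma(1-\gamma)}$. This is the limit predicted by Tropp \cite{Tr-spikes}.
\end{remark}

\begin{remark}
The case $\gamma=0$ occurs for unions of $d+1$ mutually unbiased bases in prime dimension $d$. There $\rho\to y$, $\sigma_m\to\sqrt y$ and $\mu_m\to0$ whenever $m\mu\to0$, while the largest eigenvalue of $H_{I,I}$ tends to $y+2\sqrt y$. So neither coefficient in the expression $\rho+2\sigma_m$ of Theorem~\ref{thm:main}(b) can be lowered.
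\end{remark}

\section{Discussion}

In terms of $\rho$, $\sigma$ and $\mu$, a random principal submatrix obeys the tail bound of a single Poisson variable, up to a factor of order $S$. When its submatrices of logarithmic size are well behaved, the factor $\sqrt{\log S}$ disappears, and incoherent tight frames have the spectral edges of the MANOVA and Marchenko--Pastur laws.

Two limitations remain. The constants in Theorem~\ref{thm:spread} are not sharp, and we do not know whether the constants of Theorem~\ref{thm:main} hold for all strongly Rayleigh distributions. Also, the recovery guarantees in \cite{RS} for thresholding, Orthogonal Matching Pursuit and Basis Pursuit use a union bound over the atoms outside the support. Our results improve the conditioning step in such arguments, but they do not remove the $\log K$ caused by that union bound.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

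Throughout the appendices $\E$ refers to Poisson sampling. We use the biased Walsh basis \cite[Chapter~8]{OD}. Splitting an operator into parts that raise, preserve and lower the degree is familiar from Fock space models \cite{NS}. Comparing trace moments with those of an extremal model is in the spirit of \cite{BaH}.

Assume for now that all $p_i\in(0,1)$. Put $R=\diag(\delta_i)$, $V=\diag(\sqrt{q_i})$ and
\[
\chi_i=\frac{\delta_i-p_i}{\sqrt{p_iq_i}},\qquad\chi_A=\prod_{i\in A}\chi_i .
\]
Let $L^2$ be the space of $\C^K$-valued functions of $(\delta_i)_i$, with inner product $\ip uv=\E\,u^*v$. The functions $\chi_Ae_i$ form an orthonormal basis, and we call $|A|$ their degree. Deterministic matrices act pointwise and preserve the degree.

Let $\cU=\{u\in L^2:Ru=u\}$ be the subspace of vectors supported on $I$. The $i$-th coordinate of such a vector is $\delta_i$ times a function of the other variables. So $\cU$ has the orthonormal basis
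\[
u_{i,B}=p_i^{-1/2}\delta_i\chi_Be_i,\qquad i\notin B .
\]
Let $\cU_n$ be the span of the $u_{i,B}$ with $|B|=n$, and let $\Pi_n$ be the orthogonal projection onto it. Define linear maps $\cF,\cG:\cU\to L^2$ by
\[
\cF u_{i,B}=\chi_Be_i,\qquad\cG u_{i,B}=\chi_{B\cup\{i\}}e_i .
\]

\begin{lemma}\label{lem:split}
The maps $\cF$ and $\cG$ are isometries with $\cF^*\cG=0$ and $\cF\cF^*+\cG\cG^*=\I$. Every $u\in\cU$ satisfies
\begin{equation}\label{eq:split}
u=W\cF u+V\cG u .
\end{equation}
If $u\in\cU_n$, then $\cF u=\sum_{|A|=n}\chi_Af_A$ and $\cG u=\sum_{|A|=n+1}\chi_Ag_A$ with $f_A,g_A\in\C^K$, and each $g_A$ is supported on $A$.
\end{lemma}

\begin{proof}
The map $\cF$ sends the basis of $\cU$ bijectively to the $\chi_Ae_i$ with $i\notin A$, and $\cG$ sends it bijectively to those with $i\in A$. This gives every claim except \eqref{eq:split}, which follows from $p_i^{-1/2}\delta_i=\sqrt{p_i}+\sqrt{q_i}\chi_i$.
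\end{proof}

Define $\cT:\cU\to\cU$ by $\cT u=RHRu$. Its adjoint is multiplication by $RH^*R$. Let $\Gamma$ be the symmetric tridiagonal matrix, indexed by $n\ge0$, with
\[
\Gamma_{n,n}=\rho+\mu_{n+1},\qquad\Gamma_{n,n+1}=\sigma_{n+1}.
\]

\begin{lemma}\label{lem:blocks}
For all $n,n'\ge0$, both $\|\Pi_{n'}\cT\Pi_n\|$ and $\|\Pi_{n'}\cT^*\Pi_n\|$ are at most $\Gamma_{n',n}$.
\end{lemma}

\begin{proof}
The matrix $\Gamma$ is unchanged when $H$ is replaced by $H^*$. Taking adjoints, it therefore suffices to treat $\cT$ and $n'\ge n$. Let $u\in\cU_n$ and $u'\in\cU_{n'}$ be unit vectors, and put $f=\cF u$, $g=\cG u$, $f'=\cF u'$, $g'=\cG u'$. By \eqref{eq:split},
\[
\ip{u'}{\cT u}=\ip{u'}{Hu}=\ip{Wf'+Vg'}{H(Wf+Vg)} .
\]
The unit vectors $f,g,f',g'$ have degrees $n,n+1,n',n'+1$, and different degrees are orthogonal. If $n'\ge n+2$, the inner product vanishes. If $n'=n+1$, only one term survives. Since $Vg_A$ is supported on $A$ and $\|V\|\le1$, the Cauchy--Schwarz inequality gives
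\[
|\ip{f'}{WHVg}|\le\sum_{|A|=n+1}\|f'_A\|\,\|WH_A\|\,\|g_A\|\le\sigma_{n+1}.
\]
If $n'=n$, two terms survive, and
\[
|\ip{f'}{WHWf}|+|\ip{Vg'}{HVg}|\le\rho+\sum_{|A|=n+1}\|g'_A\|\,\|H_{A,A}\|\,\|g_A\|\le\rho+\mu_{n+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:moments}
For all $p_1,\dots,p_K\in[0,1]$ and all integers $m\ge0$,
\[
\E\tr\big[(H_{I,I}^*H_{I,I})^m\big]\le S\,(\Gamma^{2m})_{0,0}.
\]
\end{proposition}

\begin{proof}
Both sides are continuous in the weights, so we may assume $p_i\in(0,1)$. The left side equals $\sum_i\ip{\delta_ie_i}{(\cT^*\cT)^m\delta_ie_i}$, where $\delta_ie_i\in\cU_0$ has squared norm $p_i$. Insert $\sum_n\Pi_n$ between consecutive factors. By Lemma~\ref{lem:blocks}, the $i$-th term is at most
\[
p_i\sum_{n_1,\dots,n_{2m-1}}\Gamma_{0,n_1}\Gamma_{n_1,n_2}\cdots\Gamma_{n_{2m-1},0}=p_i(\Gamma^{2m})_{0,0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
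The norm $\|H_{I,I}\|$ increases with $I$. By Lemma~\ref{lem:RS} it suffices to prove both bounds for Poisson sampling, with half the prefactor.

(b) The entry $(\Gamma^{2m})_{0,0}$ is a weighted sum over walks of length $2m$ from $0$ to $0$. Such a walk never goes above level $m$, and it can stand still only at levels $n\le m-1$. So each step up or down has weight at most $\sigma_m$, and each stationary step has weight at most $\rho+\mu_m$. Hence $(\Gamma^{2m})_{0,0}\le(\rho+2\sigma_m+\mu_m)^{2m}$. Proposition~\ref{prop:moments} and Markov's inequality give the bound $Ss^{-2m}$.

(a) By \eqref{eq:crude}, $\Gamma$ is entrywise at most the symmetric tridiagonal matrix $\bar\Gamma$ with $\bar\Gamma_{n,n}=\rho+n\mu$ and $\bar\Gamma_{n,n+1}=\sigma\sqrt{n+1}$. Let $N$ be a Poisson variable with mean $\lambda=\sigma^2/\mu^2$. Its orthonormal polynomials are the Charlier polynomials \cite{Ch}, which satisfy $P_0=1$ and
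\[
xP_n(x)=\sqrt{\lambda(n+1)}\,P_{n+1}(x)+(n+\lambda)P_n(x)+\sqrt{\lambda n}\,P_{n-1}(x).
\]
So $\bar\Gamma$ is the matrix of multiplication by $X=\rho+\mu(N-\lambda)$ in this basis, and $\E X^k=(\bar\Gamma^k)_{0,0}\ge0$ for all $k$. Proposition~\ref{prop:moments} now gives
\[
\E\tr\big[(H_{I,I}^*H_{I,I})^m\big]\le S\,\E X^{2m}\qquad(m\ge0).
\]
Multiply by $\theta^{2m}/(2m)!$, where $\theta>0$, and sum over $m$. As the odd moments of $X$ are non-negative, we obtain for $r=\rho+t$
\[
\tfrac12e^{\theta r}\,\P(\|H_{I,I}\|\ge r)\le S\,\E\cosh(\theta X)\le S\,\E e^{\theta X}=S\exp\big(\theta\rho+\lambda(e^{\theta\mu}-1-\theta\mu)\big).
\]
The choice $\theta=\mu^{-1}\log(1+\mu t/\sigma^2)$ yields the bound $2S\exp(-\lambda h(\mu t/\sigma^2))$. The second inequality in (a) follows from $h(x)\ge x^2/(2+2x/3)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:edges}}\label{app:edges}

We keep the notation of Appendix~\ref{app:main}, with $H=\Phi^*\Phi-\I$, and write $\cU_{\le m}=\cU_0\oplus\dots\oplus\cU_m$. Norms of random vectors are $L^2$-norms.

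\begin{lemma}\label{lem:form}
Every unit vector $u\in\cU_{\le m}$ satisfies $\lambda_-\le\|\Phi u\|^2\le\lambda_+$.
\end{lemma}

\begin{proof}
We always have $0\le\|\Phi u\|^2\le\kappa^2/p$, and $\lambda_-=0$ unless $\kappa^2<\alpha$. So we may assume $p\beta<q\kappa^2$ for the upper bound and $\kappa^2<\alpha$ for the lower bound. In the latter case we may also assume $\kappa^2>p\alpha$: the argument only uses $\|\Phi W\|\le\kappa$, so we can increase $\kappa$ slightly and pass to the limit.

Let $f=\cF u$, $g=\cG u$ and $w_i=\E|u_i|^2$, so that $\sum_iw_i=1$. The coordinates $f_i$ and $g_i$ are orthogonal, and each has squared norm $w_i$. For a real diagonal matrix $D=\diag(D_i)$ put $z=Dg$. By Lemma~\ref{lem:split}, the Walsh coefficients of $z$ have at most $m+1$ non-zero entries, and $W^{-1}(u-z)=f+W^{-1}(V-D)g$. Hence
\begin{equation}\label{eq:two}
\alpha\sum_iw_iD_i^2\le\|\Phi z\|^2\le\beta\sum_iw_iD_i^2,\qquad
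\|\Phi(u-z)\|^2\le\kappa^2\sum_iw_i\Big(1+\frac{(\sqrt{q_i}-D_i)^2}{p_i}\Big).
\end{equation}
We combine these through the identity, valid for $\xi\ne0,1$,
\begin{equation}\label{eq:id}
\frac{\|v\|^2}{1-\xi}+\frac{\|v'\|^2}{\xi}-\|v+v'\|^2=\frac{\|\xi v-(1-\xi)v'\|^2}{\xi(1-\xi)} .
\end{equation}
For the upper bound take $c=\beta$ and $b=\sqrt{\kappa^2-pc}$. For the lower bound take $c=\alpha$ and $b=-\sqrt{\kappa^2-pc}$. In both cases set
\[
a=\sqrt{qc},\qquad\xi=\frac{\kappa^2}{b(a+b)},\qquad\ell(x)=\frac{1-\xi}{c}+\frac{\xi x}{\kappa^2},\qquad\psi(x)=\frac{\kappa^2}{\xi}+\frac{1-x}{\ell(x)} .
\]
In the upper case $p\beta<q\kappa^2$ gives $ab>p\beta$. So $0<\xi<1$, and $\ell>0$ on $[0,1]$. In the lower case $a^2-b^2=\alpha-\kappa^2>0$, so $\xi<0$. Then $\ell\ge1/\alpha$ on $[0,\kappa^2/\alpha]$, and this interval contains every $p_i$ because $p_i\le\kappa^2$ and $\alpha\le1$.

Choose $D_i=\sqrt{q_i}\,\ell(0)/\ell(p_i)$. Substitution gives
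\[
\frac{cD_i^2}{1-\xi}+\frac{\kappa^2}{\xi}\Big(1+\frac{(\sqrt{q_i}-D_i)^2}{p_i}\Big)=\psi(p_i).
\]
Apply \eqref{eq:id} with $v=\Phi z$ and $v'=\Phi(u-z)$, and use \eqref{eq:two}. This shows that $\|\Phi u\|^2$ is at most $\sum_iw_i\psi(p_i)$ in the upper case, and at least $\sum_iw_i\psi(p_i)$ in the lower case. Finally,
\[
c\,\ell(p)=\frac a{a+b},\qquad c\,\ell(1)=\frac ab,\qquad\psi(p)=(a+b)^2,\qquad\psi'(x)=-\frac{\ell(1)}{\ell(x)^2}.
\]
So on $[p,\max_ip_i]$ the function $\psi$ decreases from $\lambda_+$ in the upper case and increases from $\lambda_-$ in the lower case. Both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $\mathcal{C}$ be the compression of $\cT+\I$ to $\cU_{\le m}$. Its quadratic form is $\|\Phi u\|^2$, so its spectrum lies in $[\lambda_-,\lambda_+]$. Testing with $u_{i,\emptyset}$ gives $\lambda_+\ge1$, while $\lambda_-\le q<1$, so this interval is non-degenerate. By Lemma~\ref{lem:blocks}, $\cT$ raises the level by at most one. Hence $Q(\cT+\I)v=Q(\mathcal{C})v$ for all $v\in\cU_0$ and all real polynomials $Q$ of degree at most $m$, and
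\[
\E\tr\big[Q(\Phi_I^*\Phi_I)^2\big]=\sum_i\|Q(\mathcal{C})\,\delta_ie_i\|^2\le S\max_{[\lambda_-,\lambda_+]}Q^2 .
\]
Let $Q$ be the Chebyshev polynomial of degree $m$, transported affinely from $[-1,1]$ to $[\lambda_-,\lambda_+]$. It is bounded by one on this interval. At distance at least $\eta(\lambda_+-\lambda_-)$ from the interval it satisfies
\[
|Q|\ge\tfrac12\Big(1+2\eta+2\sqrt{\eta+\eta^2}\Big)^m\ge\tfrac12(1+2\sqrt\eta)^m .
\]
By Markov's inequality, the failure probability under Poisson sampling is at most $4S(1+2\sqrt\eta)^{-2m}$. By Cauchy interlacing, the failure event is closed under taking supersets, so Lemma~\ref{lem:RS} applies.
\end{proof}

\section{Eigenvalues inside the bulk}\label{app:bulk}

For $\gamma>0$ and $\mu=O(K^{-1/2})$, the limiting spectral distribution is known from \cite{Ku}. The following lemma provides what we need under the weaker assumptions of Theorem~\ref{thm:frames}.

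\begin{lemma}\label{lem:bulk}
In the setting of Theorem~\ref{thm:frames}, let $O\subseteq[x_-,x_+]$ be a non-empty open interval. Then $\Phi_I^*\Phi_I$ has an eigenvalue in $O$ with probability tending to one.
\end{lemma}

\begin{proof}
We start with Poisson sampling. Put $p=S/K$, $q=1-p$ and $\kappa^2=S/d$. By tightness, $pH$ has the eigenvalues $\kappa^2-p$ and $-p$, with multiplicities $d$ and $K-d$, and
\[
pH^2=(\kappa^2-2p)H+(\kappa^2-p)\I .
\]
On $\cU$ define $\cA=p\,\cF^*H\cF$, $\cL=\sqrt p\,\cF^*H\cG$ and $\cE=\cG^*H\cG$. By \eqref{eq:split},
\[
\cT=\cA+\sqrt q\,(\cL+\cL^*)+q\,\cE .
\]
The operators $\cA$ and $\cE$ preserve the level, and $\cL$ raises it by one. We have $\|\cA\|\le\kappa^2$. As in Lemma~\ref{lem:blocks}, $\cE$ has norm at most $n\mu=o(1)$ on each fixed level $\cU_n$. From $\cF\cF^*=\I-\cG\cG^*$ and $\cF^*\cG=0$ we get
\begin{equation}\label{eq:alg}
\cL^*\cL=(\kappa^2-p)\I+(\kappa^2-2p)\cE-p\,\cE^2,\qquad\cA\cL=(\kappa^2-2p)\cL-p\,\cL\cE .
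\end{equation}
In particular, $\cL$ and $\cT$ stay bounded on each fixed level.

Let $x$ be a unit eigenvector of $pH$ with eigenvalue $a_0$. Put $v_0=p^{-1/2}Rx\in\cU_0$ and $v_n=(\kappa^2-p)^{-n/2}\cL^nv_0\in\cU_n$, noting that $\kappa^2-p\to y(1-\gamma)>0$. Then $\|v_0\|=1$, $\cA v_0=a_0v_0$ and $\cL^*v_0=0$. By \eqref{eq:alg}, for each fixed $n$ and uniformly in $x$,
\[
\cT v_n=b\,v_{n+1}+a_nv_n+b\,v_{n-1}+o(1),
\]
where $v_{-1}=0$, $b=\sqrt{q(\kappa^2-p)}$ and $a_n=\kappa^2-2p$ for $n\ge1$. The error lies in $\cU_{\le n}$. Iterating, we see that for fixed $k$ the number $\ip{v_0}{\cT^kv_0}$ converges to the $(0,0)$ entry of the $k$-th power of the Jacobi matrix whose entries are the limits of $a_n$ and $b$.

There are two such limit matrices, one for each value of $a_0$. Let $\omega_1$ and $\omega_2$ be their spectral measures at the first basis vector. Each matrix is a rank one perturbation of a Jacobi matrix with constant coefficients, and has essential spectrum $[x_--1,x_+-1]$. The first basis vector is cyclic, because the limit of $b$ is positive. So the supports of $\omega_1$ and $\omega_2$ are compact and contain this interval.

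Summing over an orthonormal eigenbasis gives $S^{-1}\E\tr H_{I,I}^k=K^{-1}\sum_x\ip{v_0}{\cT^kv_0}$. Thus the expected eigenvalue counting measure of $H_{I,I}$, divided by $S$, converges in moments and hence weakly to $\gamma\omega_1+(1-\gamma)\omega_2$. If $N(I)$ is the number of eigenvalues of $\Phi_I^*\Phi_I$ in $O$, it follows that $\liminf\E N(I)/S>0$.

By interlacing, adding or removing one index changes $N(I)$ by at most one. The Efron--Stein inequality gives $\operatorname{Var}N(I)\le Kpq\le S$. Hence, for some $c>0$, we have $N(I)\ge cS$ with probability tending to one. Finally, adding or removing $\big||I|-S\big|$ indices at random turns $I$ into a uniform set of size $S$. This changes $N$ by at most $\sqrt S$ in expectation, so the conclusion holds for that model too.
\end{proof}

\end{document}
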